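\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}

\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathcal H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[The best constants in Newman's inequality]{Integral representation of the endpoint derivative of M\"untz polynomials and the best constants in Newman's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $0=\lambda_0<\lambda_1<\dots<\lambda_n$ and $\Lambda=\lambda_1+\dots+\lambda_n$. Newman showed that the norm of the operator $P\mapsto xP'$ on the span of the powers $x^{\lambda_j}$ in $C[0,1]$ lies between $\frac23\Lambda$ and $11\Lambda$. We prove that the best constants are $2$ and $4$. The value $4$ was conjectured by Borwein and Erd\'elyi. We write the norm as an integral over the level sets of a Chebyshev function, and we estimate the integrand by comparing difference quotients with reproducing kernels. The method also determines the norm up to an error $2\lambda_n$, and it gives a sharp endpoint inequality on subintervals of $[0,1]$.
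\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and let $0=\lambda_0<\lambda_1<\dots<\lambda_n$ be real numbers. A M\"untz polynomial with these exponents is a function
\[
P(x)=\sum_{j=0}^n a_jx^{\lambda_j},\qquad (0\leq x\leq1),
\]
with real or complex coefficients. Writing $\|\cdot\|_I$ for the supremum norm on an interval $I$, we put
\[
M:=\sup_{P\neq0}\frac{\|xP'(x)\|_{[0,1]}}{\|P\|_{[0,1]}}
\qquad\hbox{and}\qquad
\Lambda:=\lambda_1+\dots+\lambda_n.
\]
For ordinary polynomials, that is for $\lambda_j=j$, the inequality of A. Markov gives $M=2n^2$, while $\Lambda=n(n+1)/2$. For general exponents the extremal polynomial is not known explicitly. Nevertheless, D. Newman \cite{Newman} proved in 1976 that
\begin{equation}\label{eq:newman}
\tfrac23\,\Lambda\leq M\leq 11\,\Lambda.
\end{equation}
This is one of the basic estimates in the theory of M\"untz spaces; see \cite[Chap.~6]{BE-book}. It has analogues in $L^2$ \cite{BEZ}, in $L^p$ \cite{BE-Lp,Erdelyi00}, and on intervals which do not contain the origin \cite{BE-int,Erdelyi07}.

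Newman obtained his upper bound by representing the functional $P\mapsto P'(1)$ by a measure, built from the Blaschke product with zeros $\lambda_1,\dots,\lambda_n$. C. Frappier \cite{Frappier} lowered the constant $11$ to $8.29$, and P. Borwein and T. Erd\'elyi \cite{BE-book} gave a simpler proof with the constant $9$. Guided by numerical computations, Borwein and Erd\'elyi \cite{BE-Lp} conjectured that
\begin{equation}\label{eq:conjecture}
M\leq4\Lambda.
\end{equation}
The case $\lambda_j=j$ shows that no smaller constant is possible. To the best of our knowledge, the conjecture has remained open and Frappier's constant has not been improved.

Our first aim is to prove (\ref{eq:conjecture}). In fact, if $\delta$ is the smallest gap between two consecutive exponents, we show that
\begin{equation}\label{eq:intro-upper}
M\leq4\Lambda-2n\delta.
\end{equation}
For $\lambda_j=j$, the right-hand side is exactly Markov's constant $2n^2$.

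Our second aim is to obtain sharp estimates from below. We prove that
\begin{equation}\label{eq:intro-lower}
M\geq2\Lambda+n(n-1)\delta
\qquad\hbox{and}\qquad
M\geq4(\Lambda-\lambda_n)+2n\delta.
\end{equation}
Thus the best constants in (\ref{eq:newman}) are $2$ and $4$. Moreover, $M/\Lambda$ tends to $4$ along \emph{every} family of exponents for which $\lambda_n/\Lambda$ tends to $0$.

The approach has a parallel in the work of E. Fricain and J. Mashreghi \cite{FM} on boundary derivatives in the de Branges--Rovnyak spaces $\HH(b)$, which extends results of P. Ahern and D. Clark \cite{AC} and of D. Sarason \cite{Sarason}. There the derivative at a boundary point $x_0$ is represented by an integral, and the central observation is that the quotient
\[
\frac{b(z)-b(x_0)}{z-x_0}
\]
and its analogues of higher order are combinations of reproducing kernels. The norm of the functional is then found by differentiating the kernel on the diagonal (see the proofs of Theorem~3.3 and Proposition~5.1 in \cite{FM}). Our argument is similar, although we need none of the theorems of that paper. In our setting the role of $b$ is played by the Chebyshev function of the space. Its difference quotients do not belong to the space, so they cannot be equal to reproducing kernels. We show instead that the ratio of a difference quotient to the corresponding kernel is \emph{monotone}. Differentiation on the diagonal then gives an inequality. When we sum it over a level set of the Chebyshev function, the kernels contribute exactly $\Lambda$, and an integration over all levels yields (\ref{eq:intro-upper}).

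The monotonicity is proved by counting changes of sign. This technique is classical. The closest results that we know are the comparison theorem of A. Pinkus and P. Smith for Descartes systems (see \cite{Smith} and \cite[Section~3.2]{BE-book}) and the monotonicity of ratios of generalized Vandermonde determinants used by A. Khare and T. Tao \cite{KT}.

The paper is arranged as follows. Section~2 collects some facts on exponential sums. In Section~3 we represent the derivative at the endpoint by a measure, and the norm of this measure by an integral over level sets. Section~4 is devoted to the estimate of the integrand. In Section~5 we deduce (\ref{eq:intro-upper}) and (\ref{eq:intro-lower}), and we give versions for subintervals, for $L^p$ norms and for matrices.

\section{Preliminaries}

The substitution $x=e^{-t}$ turns M\"untz polynomials into exponential sums and $x\,d/dx$ into $-d/dt$. Given real numbers $\lambda_0<\dots<\lambda_n$, we consider the real vector spaces
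\[
E:=\Span\{e^{-\lambda_jt}:0\leq j\leq n\},\qquad
E_+:=\Span\{e^{-\lambda_jt}:1\leq j\leq n\}.
\]
We keep the notation $\Lambda=\lambda_1+\dots+\lambda_n$, and from now on $\delta$ is any number such that
\begin{equation}\label{eq:delta}
0<\delta\leq\min_{1\leq j\leq n}(\lambda_j-\lambda_{j-1}).
\end{equation}
In Lemmas~\ref{Lem:Descartes} and~\ref{Lem:trace} and in Section~4 the exponents are arbitrary. Everywhere else we assume that $\lambda_0=0$.

We need Laguerre's form of the rule of signs \cite[Part Five]{PS}. When we count the changes of sign of a finite sequence, its zero terms are ignored.

\begin{Lem}\label{Lem:Descartes}
Let $\nu\neq0$ be a real measure on $\RR$ which either is a finite sum of point masses, or has as density a step function with compact support. If the sequence of its masses, or of the values of its density, read from left to right, has $m$ changes of sign, then
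\[
F(t)=\int_\RR e^{-ut}\,d\nu(u)
\]
has at most $m$ real zeros, counted with multiplicity.
\end{Lem}

\begin{proof}
Choose points $u_1,\dots,u_m$, which are not atoms of $\nu$, such that the nonzero measure $\prod_i(u_i-u)\,d\nu(u)$ has constant sign. Then
\[
\prod_{i=1}^m\Big(\frac d{dt}+u_i\Big)F(t)=\int_\RR e^{-ut}\prod_{i=1}^m(u_i-u)\,d\nu(u)
\]
has no real zero. Since $G'+u_iG=e^{-u_it}(e^{u_it}G)'$, Rolle's theorem shows that each of the $m$ factors lowers the number of real zeros by at most one.
\end{proof}

In particular, a nontrivial combination of $r$ real exponentials has at most $r-1$ real zeros. Hence Lagrange and Hermite interpolation problems with $r$ conditions have a unique solution in the span of these exponentials.

Let $x_1,\dots,x_n$ be distinct real numbers. We denote by $\ell_k$ the element of $E_+$ such that
\begin{equation}\label{eq:kernel}
\ell_k(x_k)=1\qquad\hbox{and}\qquad\ell_k(x_j)=0,\quad(j\neq k).
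\end{equation}
It is the reproducing kernel of $E_+$ at $x_k$ for the inner product $\sum_jf(x_j)g(x_j)$. The derivatives of these kernels on the diagonal have a sum which does not depend on the nodes.

\begin{Lem}\label{Lem:trace}
We have $\displaystyle\sum_{k=1}^n\ell_k'(x_k)=-\Lambda$.
\end{Lem}

\begin{proof}
The operator $d/dt$ maps $E_+$ into itself and has eigenvalues $-\lambda_1,\dots,-\lambda_n$. Since $\ell_k'=\sum_j\ell_k'(x_j)\ell_j$, the sum in the statement is its trace.
\end{proof}

\begin{remark}
Let $\lambda_0=0$ and let $(e_j)$ be a basis of $E_+$ which is orthonormal in $L^2(0,\infty)$. The same trace is equal to $\sum_j\int_0^\infty e_j'e_j\,dt=-\frac12\sum_je_j(0)^2$. Thus $2\Lambda$ is the squared norm of the reproducing kernel at the endpoint $0$. Also $2\Lambda=|b'(0)|$, where $b$ is the Blaschke product of the upper half plane with zeros $i/\lambda_1,\dots,i/\lambda_n$. In this sense Lemma~\ref{Lem:trace} is a discrete form of the identity $2\pi\|k_0^b\|_b^2=|b'(0)|$, which is the simplest case of \cite[Proposition~5.1]{FM}.
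\end{remark}

Assume now that $\lambda_0=0$. Every $f\in E$ extends continuously to the compact interval $[0,\infty]$, and $f'\in E_+$, so that $f'(\infty)=0$. If $f(\infty)=0$, then the constant term of $f$ is zero. Therefore, for $0\leq m\leq n$, a nontrivial combination of $1,e^{-\lambda_1t},\dots,e^{-\lambda_mt}$ vanishes at no more than $m$ points of $[0,\infty]$.

The next lemma introduces the Chebyshev function of $E$. It is standard (see \cite[Section~3.3]{BE-book}).

\begin{Lem}\label{Lem:Chebyshev}
Let $0<L\leq\infty$. There exist $T\in E$ and points $0=t_0<t_1<\dots<t_n=L$ such that
\[
\|T\|_{[0,L]}=1\qquad\hbox{and}\qquad T(t_k)=(-1)^k,\quad(0\leq k\leq n).
\]
The real zeros of $T'$ are exactly $t_1,\dots,t_{n-1}$.
\end{Lem}

\begin{proof}
We recall the alternation theorem \cite[Chap.~3]{Cheney}. Let $U$ be an $n$-dimensional space of real continuous functions on a compact interval, whose nonzero elements vanish at no more than $n-1$ points. If $F\notin U$ is continuous and $u$ is its best uniform approximation from $U$, then $|F-u|$ attains its maximum at $n+1$ points at which the signs of $F-u$ alternate.

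We apply this on $[0,L]$ with $F=e^{-\lambda_nt}$ and $U=\Span\{e^{-\lambda_jt}:0\leq j<n\}$. A suitable multiple $T$ of $F-u$ has norm $1$ and satisfies $T(t_k)=(-1)^k$ at some points $t_0<\dots<t_n$ of $[0,L]$. Each $t_k$ in $(0,L)$ is a zero of $T'$. But $T'$ is a nonzero element of $E_+$, so it has at most $n-1$ real zeros. Hence $t_0=0$, $t_n=L$, and $T'$ has no real zeros other than $t_1,\dots,t_{n-1}$.
\end{proof}

\section{Integral representations}

In this section $\lambda_0=0$ and $0<L\leq\infty$, and $T,t_0,\dots,t_n$ are given by Lemma~\ref{Lem:Chebyshev}. We begin with a representation of the derivative at $0$ by a measure carried by the points $t_k$. The argument is the usual one for extremal problems in Chebyshev systems.

\begin{Prop}\label{Prop:representation}
There are real numbers $\gamma_0,\dots,\gamma_n$ such that
\begin{equation}\label{eq:representation}
f'(0)=\sum_{k=0}^n\gamma_kf(t_k),\quad(f\in E),
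\qquad\hbox{and}\qquad
\sum_{k=0}^n|\gamma_k|=|T'(0)|.
\end{equation}
\end{Prop}

\begin{proof}
The map $f\mapsto(f(t_0),\dots,f(t_n))$ is injective on $E$, hence it is a bijection onto $\RR^{n+1}$. This gives the numbers $\gamma_k$. Put $\Gamma=\sum_k|\gamma_k|$. The choice $f=T$ shows that $|T'(0)|\leq\Gamma$.

Suppose that $|T'(0)|<\Gamma$, and define $f\in E$ by $f(t_k)=\Gamma^{-1}T'(0)\sgn\gamma_k$. Then $f'(0)=T'(0)$ and $|f(t_k)|<1$. Thus $T-f$ has the sign $(-1)^k$ at $t_k$, and its derivative takes the sign $(-1)^k$ somewhere in $(t_{k-1},t_k)$, for $1\leq k\leq n$. Consequently $(T-f)'$ is a nonzero element of $E_+$ with $n-1$ zeros in $(0,L)$ and one more zero at $0$. This contradicts Lemma~\ref{Lem:Descartes}.
\end{proof}

By linearity, (\ref{eq:representation}) also holds for sums with complex coefficients. If $L=\infty$, we may apply it to the translates of $f$, and we get
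\begin{equation}\label{eq:translates}
f'(t)=\sum_{k=0}^n\gamma_kf(t+t_k),\qquad(t\geq0).
\end{equation}
Hence $\|f'\|_{[0,\infty]}\leq|T'(0)|\,\|f\|_{[0,\infty]}$, with equality for $f=T$. In other words,
\begin{equation}\label{eq:M}
M=|T'(0)|\qquad\hbox{when }L=\infty.
\end{equation}

It remains to compute $|T'(0)|$. If $g\in E$ has $n$ simple real zeros $x_1,\dots,x_n$, we define
\begin{equation}\label{eq:sigma}
\sigma(g):=-\sum_{k=1}^n\frac{g''(x_k)}{g'(x_k)}.
\end{equation}

\begin{Thm}\label{thm:levels}
For every $c\in(-1,1)$, the function $T-c$ belongs to $E$ and has $n$ simple real zeros. Moreover,
\begin{equation}\label{eq:levels}
|T'(0)|=|T'(L)|+\int_{-1}^1\sigma(T-c)\,dc.
\end{equation}
\end{Thm}

\begin{proof}
Since $\lambda_0=0$, we have $T-c\in E$. By Lemma~\ref{Lem:Chebyshev}, $T'$ has the sign $(-1)^k$ throughout $(t_{k-1},t_k)$, and $T$ maps this interval bijectively onto $(-1,1)$. Let $c\mapsto x_k(c)$ be the inverse map. Then $x_1(c),\dots,x_n(c)$ are simple zeros of $T-c$, and Lemma~\ref{Lem:Descartes} shows that there are no others.

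The function $T''$ is integrable on $(0,L)$. The change of variable $c=T(t)$ gives
\[
\int_{-1}^1\frac{T''(x_k(c))}{T'(x_k(c))}\,dc
=\int_{t_{k-1}}^{t_k}\frac{T''(t)}{T'(t)}\,|T'(t)|\,dt
=(-1)^k\big(T'(t_k)-T'(t_{k-1})\big).
\]
We add these equalities for $1\leq k\leq n$. Since $T'$ vanishes at $t_1,\dots,t_{n-1}$, we obtain
\[
-\int_{-1}^1\sigma(T-c)\,dc=T'(0)+(-1)^nT'(L)=-|T'(0)|+|T'(L)|.\qedhere
\]
\end{proof}

\section{An inequality for the zeros of exponential sums}

In this section $\lambda_0<\dots<\lambda_n$ are arbitrary real numbers and $\delta$ satisfies (\ref{eq:delta}). The terms of the sum (\ref{eq:sigma}) are very large when two zeros are close to each other. The following result shows that the sum itself has bounds which depend only on the exponents.

\begin{Prop}\label{Prop:sigma}
Let $g\in E$ have $n$ simple real zeros. Then
\begin{align}
\sigma(g)&\leq2\Lambda-n\delta,\label{eq:sigma1}\\
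\sigma(g)&\geq2(\lambda_0+\dots+\lambda_{n-1})+n\delta,\label{eq:sigma2}\\
\sigma(g)&\geq\Lambda+n\lambda_0+\tfrac12n(n-1)\delta.\label{eq:sigma3}
\end{align}
\end{Prop}

The proof rests on the comparison between difference quotients and kernels which was announced in the introduction.

\begin{Lem}\label{Lem:monotone}
Let $z_1,\dots,z_{n-1}$ be distinct real numbers and let $s\in\RR$. Let $g\in E\setminus\{0\}$ vanish at $z_1,\dots,z_{n-1}$ and at $s$, with a double zero at $s$ if $s$ is one of the $z_i$. Let $\ell\in E_+\setminus\{0\}$ vanish at $z_1,\dots,z_{n-1}$. Then
\[
R(t):=\frac{g(t)}{\big(e^{\delta(t-s)}-1\big)\,\ell(t)}
\]
extends to a real analytic function without zeros on $\RR$, and $R'/R\geq0$ on $\RR$.
\end{Lem}

\begin{proof}
By Lemma~\ref{Lem:Descartes}, the prescribed zeros are all the real zeros of $g$ and of $\ell$, with their exact multiplicities. This proves the first assertion. The spaces $E$ and $E_+$ are invariant under translations, so we may suppose that $s=0$. Then $R$ is the product of $t/(e^{\delta t}-1)$ and a function which does not depend on $\delta$. Hence $R'(t)/R(t)$ is continuous in $\delta$ for each $t$, and we may also suppose that $\delta<\lambda_j-\lambda_{j-1}$ for every $j$.

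Write $g=\sum_{j=0}^na_je^{-\lambda_jt}$ and $\ell=\sum_{j=1}^nB_je^{-\lambda_jt}$, and put $A_j=a_0+\dots+a_{j-1}$. Since $a_0+\dots+a_n=g(0)=0$, a summation by parts gives
\begin{equation}\label{eq:h}
h(t):=\frac{g(t)}t=\sum_{j=1}^nA_j\int_{\lambda_{j-1}}^{\lambda_j}e^{-ut}\,du.
\end{equation}
We also have
\begin{equation}\label{eq:w}
w(t):=\frac{e^{\delta t}-1}t\,\ell(t)=\sum_{j=1}^nB_j\int_{\lambda_j-\delta}^{\lambda_j}e^{-ut}\,du,
\end{equation}
and $R=h/w$. Both $h$ and $w$ vanish at $z_1,\dots,z_{n-1}$. By Lemma~\ref{Lem:Descartes}, each of the sequences $A_1,\dots,A_n$ and $B_1,\dots,B_n$ has $n-1$ changes of sign. So its terms are nonzero and alternate in sign. Replacing $g$ or $\ell$ by its negative does not affect $R'/R$, and we may assume that $A_1>0$ and $B_1>0$. Then
\begin{equation}\label{eq:limit}
R(t)\sim\frac{A_1}{B_1}\,e^{(\lambda_1-\lambda_0-\delta)t}\longrightarrow+\infty,\qquad(t\to+\infty).
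\end{equation}
In particular, $R>0$ on $\RR$.

Let $c\in\RR$. By (\ref{eq:h}) and (\ref{eq:w}), $h-cw$ is the Laplace transform of the step function which is equal to $A_j$ on $(\lambda_{j-1},\lambda_j-\delta)$ and to $A_j-cB_j$ on $(\lambda_j-\delta,\lambda_j)$. Its successive values are
\[
A_1,\quad A_1-cB_1,\quad A_2,\quad A_2-cB_2,\quad\dots,\quad A_n,\quad A_n-cB_n.
\]
Since $A_jA_{j+1}<0$, the three terms $A_j$, $A_j-cB_j$, $A_{j+1}$ present exactly one change of sign, whatever the middle term is. The last term of the sequence adds at most one more. Therefore $h-cw$ has at most $n$ real zeros, counted with multiplicity.

Suppose that $R'(\tau)=0$ for some $\tau\in\RR$, and take $c=R(\tau)$. Then $R-c$ has a multiple zero at $\tau$, and $h-cw=(R-c)w$ has at least $2+(n-1)$ real zeros, counted with multiplicity. This is impossible. Hence $R'$ does not vanish, and (\ref{eq:limit}) shows that it is positive.
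\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:sigma}]
Let $x_1,\dots,x_n$ be the zeros of $g$, and let $\ell_1,\dots,\ell_n$ be the kernels (\ref{eq:kernel}). We apply Lemma~\ref{Lem:monotone} to $g$ and $\ell_k$, with $s=x_k$. Expanding the numerator and the denominator of $R$ at $x_k$, we find
\[
0\leq\frac{R'(x_k)}{R(x_k)}=\frac{g''(x_k)}{2g'(x_k)}-\frac\delta2-\ell_k'(x_k).
\]
We sum over $k$ and use Lemma~\ref{Lem:trace}. This gives $0\leq-\frac12\sigma(g)-\frac12n\delta+\Lambda$, which is (\ref{eq:sigma1}).

The function $\tilde g(t)=g(-t)$ corresponds to the exponents $-\lambda_n<\dots<-\lambda_0$, which have the same gaps, and $\sigma(\tilde g)=-\sigma(g)$. Inequality (\ref{eq:sigma1}) for $\tilde g$ reads
\[
-\sigma(g)\leq-2(\lambda_0+\dots+\lambda_{n-1})-n\delta,
\]
which is (\ref{eq:sigma2}).

To prove (\ref{eq:sigma3}), fix $k$ and consider the $n+1$ functionals
\[
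f\mapsto f(x_1),\quad\dots,\quad f\mapsto f(x_n),\quad f\mapsto f'(x_k)
\]
on $E$. They form a basis of the dual space. Let $v_1,\dots,v_n,v$ be the dual basis in $E$. Then $v=g/g'(x_k)$, and $v_j'(x_k)=0$ for all $j$. Computing the trace of $d/dt$ on $E$ in this basis, we get
\begin{equation}\label{eq:trace2}
-\lambda_0-\Lambda=\sum_{j\neq k}v_j'(x_j)+\frac{g''(x_k)}{g'(x_k)}.
\end{equation}
For $j\neq k$, the function $v_j$ vanishes at every $x_i$ with $i\neq j$, and it has a double zero at $x_k$. So Lemma~\ref{Lem:monotone} applies to $v_j$ and $\ell_j$, with $s=x_k$. Since $v_j(x_j)=\ell_j(x_j)=1$, the inequality $R'(x_j)/R(x_j)\geq0$ means that
\[
v_j'(x_j)\geq\ell_j'(x_j)+\psi(x_j-x_k),\qquad\hbox{where }\psi(u):=\frac\delta{1-e^{-\delta u}}.
\]
We insert this in (\ref{eq:trace2}). By Lemma~\ref{Lem:trace}, $\sum_{j\neq k}\ell_j'(x_j)=-\Lambda-\ell_k'(x_k)$, and thus
\[
-\frac{g''(x_k)}{g'(x_k)}\geq\lambda_0-\ell_k'(x_k)+\sum_{j\neq k}\psi(x_j-x_k).
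\]
Finally we sum over $k$. Since $\psi(u)+\psi(-u)=\delta$, another use of Lemma~\ref{Lem:trace} gives (\ref{eq:sigma3}).
\end{proof}

\section{The best constants in Newman's inequality}

We can now put together the results of the last two sections.

\begin{Thm}\label{thm:main}
Let $0=\lambda_0<\lambda_1<\dots<\lambda_n$ and let $\delta$ satisfy $(\ref{eq:delta})$. Then
\begin{equation}\label{eq:main}
\max\big\{2\Lambda+n(n-1)\delta,\ 4(\Lambda-\lambda_n)+2n\delta\big\}\leq M\leq4\Lambda-2n\delta.
\end{equation}
If $\lambda_j=j\delta$ for all $j$, the three bounds are equal to $M$. For all exponents we have
\[
2\Lambda\leq M<4\Lambda\qquad\hbox{and}\qquad|M-(4\Lambda-2\lambda_n)|<2\lambda_n,
\]
and in the first of these estimates neither of the constants $2$ and $4$ can be improved.
\end{Thm}

\begin{proof}
Take $L=\infty$. Since $T'(\infty)=0$, it follows from (\ref{eq:M}) and Theorem~\ref{thm:levels} that
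\[
M=\int_{-1}^1\sigma(T-c)\,dc.
\]
Applying Proposition~\ref{Prop:sigma} to each function $T-c$, with $\lambda_0=0$, we obtain (\ref{eq:main}). The two other estimates follow because $\delta>0$.

If $\lambda_j=j\delta$, then $\Lambda=\frac12n(n+1)\delta$ and the three bounds in (\ref{eq:main}) are equal to $2n^2\delta$. In this case $M/\Lambda=4n/(n+1)$. This ratio equals $2$ for $n=1$ and tends to $4$ as $n\to\infty$.
\end{proof}

On a bounded interval, formula (\ref{eq:levels}) contains the additional term $|T'(L)|$. We estimate it with the help of Markov's inequality \cite[Section~5.1]{BE-book}. This states that every polynomial $q$ of degree at most $n$ satisfies
\begin{equation}\label{eq:Markov}
\|q'\|_{[\alpha,\beta]}\leq\frac{2n^2}{\beta-\alpha}\,\|q\|_{[\alpha,\beta]},
\end{equation}
and that the Chebyshev polynomial of $[\alpha,\beta]$ attains the bound at both endpoints.

\begin{Thm}\label{thm:interval}
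Let $0=\lambda_0<\lambda_1<\dots<\lambda_n$, let $\delta$ satisfy $(\ref{eq:delta})$ and let $0<L<\infty$. Then every sum $f(t)=\sum_{j=0}^na_je^{-\lambda_jt}$ with complex coefficients satisfies
\begin{equation}\label{eq:interval}
|f'(0)|\leq\Big(4\Lambda-2n\delta+\frac{2n^2\delta}{e^{\delta L}-1}\Big)\|f\|_{[0,L]},
\end{equation}
and the constant is attained when $\lambda_j=j\delta$. In particular,
\begin{equation}\label{eq:interval2}
|f'(0)|\leq\Big(4\Lambda+\frac{2n^2}L\Big)\|f\|_{[0,L]},
\end{equation}
and neither of the constants $4$ and $2$ can be lowered.
\end{Thm}

\begin{proof}
Let $T$ be the Chebyshev function on $[0,L]$. By Proposition~\ref{Prop:representation}, Theorem~\ref{thm:levels} and (\ref{eq:sigma1}), inequality (\ref{eq:interval}) will follow from
\begin{equation}\label{eq:right}
|T'(L)|\leq\frac{2n^2\delta}{e^{\delta L}-1}.
\end{equation}
Let $x_1,\dots,x_n\in(0,L)$ be the zeros of $T$. For $0\leq m\leq n$, choose a nonzero real combination $g_m$ of $e^{-\lambda_0t},\dots,e^{-\lambda_mt}$ which vanishes at $x_1,\dots,x_m$, with $g_0=1$ and $g_n=T$. For $m\geq1$, we apply Lemma~\ref{Lem:monotone} to $g_m(-t)$ and $g_{m-1}(-t)$, with the exponents $-\lambda_m<\dots<-\lambda_0$ and with $s=-x_m$. It shows that
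\[
\frac{g_m(t)}{\big(e^{-\delta(t-x_m)}-1\big)\,g_{m-1}(t)}
\]
has no real zeros and that its modulus is nonincreasing. Now put
\[
p(t):=C\prod_{m=1}^n\big(e^{-\delta(t-x_m)}-1\big),
\]
where $C$ is chosen so that $p(L)=T(L)$. Multiplying the above quotients, we see that $T/p$ is positive and nonincreasing, with the value $1$ at $L$. Therefore $|p|\leq|T|\leq1$ on $[0,L]$, and
\[
|T'(L)|=\frac{T'(L)}{T(L)}\leq\frac{p'(L)}{p(L)}\leq|p'(L)|.
\]
But $p(t)=q(e^{-\delta t})$, where $q$ is a polynomial of degree $n$ with $|q|\leq1$ on $[e^{-\delta L},1]$. By (\ref{eq:Markov}),
\[
|p'(L)|\leq\delta e^{-\delta L}\,\frac{2n^2}{1-e^{-\delta L}},
\]
which proves (\ref{eq:right}). Inequality (\ref{eq:interval2}) follows since $e^{\delta L}-1\geq\delta L$.

If $\lambda_j=j\delta$, the constant in (\ref{eq:interval}) is $2n^2\delta/(1-e^{-\delta L})$. It is attained by $f(t)=q(e^{-\delta t})$, where $q$ is the Chebyshev polynomial of $[e^{-\delta L},1]$. Letting $\delta\to0$ in this example shows that the constant $2$ in (\ref{eq:interval2}) is optimal. Letting $L\to\infty$ and then $n\to\infty$ does the same for the constant $4$.
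\end{proof}

The representation (\ref{eq:translates}) carries the constant $4$ over to $L^p$ norms. The next inequality improves the constants obtained in \cite{BE-Lp,Erdelyi00} for general $p$. For $p=2$ a smaller constant is known \cite{BEZ}.

\begin{Cor}\label{Cor:Lp}
Let $1\leq p<\infty$, let $\mu_1,\dots,\mu_n$ be distinct real numbers greater than $-1/p$, and let $P(x)=\sum_{j=1}^na_jx^{\mu_j}$. Then
\[
\|xP'(x)\|_{L^p(0,1)}\leq\Big(\frac1p+4\sum_{j=1}^n\Big(\mu_j+\frac1p\Big)\Big)\|P\|_{L^p(0,1)}.
\]
\end{Cor}

\begin{proof}
The function $f(t)=e^{-t/p}P(e^{-t})$ is an exponential sum with the positive exponents $\lambda_j=\mu_j+1/p$, and $\|f\|_{L^p(0,\infty)}=\|P\|_{L^p(0,1)}$. Since $f(\infty)=0$, the term $k=n$ in (\ref{eq:translates}) vanishes. Minkowski's inequality and Theorem~\ref{thm:main} give $\|f'\|_{L^p(0,\infty)}\leq4\Lambda\|f\|_{L^p(0,\infty)}$. It remains to note that $\|xP'(x)\|_{L^p(0,1)}=\|f'+f/p\|_{L^p(0,\infty)}$.
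\end{proof}

Repeated exponents can be allowed by a passage to the limit. The result is conveniently stated for matrices.

\begin{Cor}
Let $A$ be an operator with real eigenvalues on a finite-dimensional complex normed space. If $\|e^{-tA}\|\leq K$ for all $t\geq0$, then
\[
\|A\|\leq4K\tr A.
\]
The constant $4$ is optimal.
\end{Cor}

\begin{proof}
The eigenvalues of $A$ are nonnegative. Let $y$ be a vector and $\varphi$ a linear functional, both of norm one, and put $f(t)=\varphi(e^{-tA}y)$. Since $|f|\leq K$ on $[0,\infty)$, we have
\[
f(t)=a_0+\sum_{\lambda}q_\lambda(t)e^{-\lambda t},
\]
where $\lambda$ runs over the positive eigenvalues and $q_\lambda$ is a polynomial of degree less than the algebraic multiplicity $m_\lambda$. For $\varepsilon>0$, let
\[
f_\varepsilon(t)=a_0+\sum_\lambda q_\lambda\Big(\frac{1-e^{-\varepsilon t}}\varepsilon\Big)e^{-\lambda t}.
\]
The positive exponents of this sum are among the numbers $\lambda+r\varepsilon$, $0\leq r<m_\lambda$, so they add up to at most $\tr A+O(\varepsilon)$. Moreover $f_\varepsilon'(0)=f'(0)$. Since $(1-e^{-\varepsilon t})/\varepsilon$ lies in $[0,t]$ and tends to $t$ locally uniformly, $f_\varepsilon\to f$ uniformly on $[0,\infty)$ as $\varepsilon\to0$. Applying Theorem~\ref{thm:main} to $f_\varepsilon$ and passing to the limit, we get $|\varphi(Ay)|=|f'(0)|\leq4K\tr A$.

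For the optimality, take $A=-d/dt$ on the complex span of $1,e^{-t},\dots,e^{-nt}$ with the norm $\|\cdot\|_{[0,\infty]}$. Then $K=1$, $\|A\|=2n^2$ and $\tr A=n(n+1)/2$.
\end{proof}

\begin{remark}
Newman's inequality is often stated without the assumption that $0$ is an exponent. Let $0<\lambda_1<\dots<\lambda_n$, and let $M_+$ be the norm of $P\mapsto xP'$ on the span of $x^{\lambda_1},\dots,x^{\lambda_n}$ in $C[0,1]$. Then
\[
\Lambda\leq M_+<4\Lambda,
\]
and again both constants are optimal. The upper bound holds because $M_+\leq M$. To see that $4$ is optimal, multiply the Chebyshev polynomial of $[0,1]$ by $x^\varepsilon$, let $\varepsilon\to0$, and then let the degree tend to infinity.

For the lower bound, choose $x_1,\dots,x_n\in[0,\infty)$ which maximize $|\det(e^{-\lambda_jx_k})|$. The maximum is positive, and it is attained because the determinant tends to $0$ as $\max_kx_k\to\infty$. By Cramer's rule, the kernels (\ref{eq:kernel}) satisfy $|\ell_k|\leq1$ on $[0,\infty)$. Hence $\ell_k'(x_k)=0$ whenever $x_k>0$. Lemma~\ref{Lem:trace} now shows that one node $x_k$ is $0$ and that $\ell_k'(0)=-\Lambda$. Thus $M_+\geq\Lambda$, with equality for $n=1$.

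We do not claim that the constant $4$ in Corollary~\ref{Cor:Lp} is optimal for any finite $p$. Theorem~\ref{thm:levels} depends on the equioscillation of $T$, and we do not know what should replace it in $L^p$.
\end{remark}

\end{document}
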